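\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$(\lambda^+)$-injective spaces as graphs]%
{$(\lambda^+)$-injective spaces as graphs of finite-rank operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two papers, Kania and Lewicki proved a theorem attributed to
Pe{\l}czy\'nski: for each $\lambda>1$, some Banach space is
$(\lambda^+)$-injective without being $\lambda$-injective.

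We give a short, self-contained proof that treats all $\lambda>1$ and
both scalar fields at once. The examples are graphs of finite-rank
operators on $\ell_\infty$. Any projection of norm greater than one onto
such a graph can be improved, so no formula for its projection constant
is needed: the intermediate value theorem supplies a graph whose
constant is $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

Isbell and Semadeni \cite{IS} found a Banach space that is
$(2+\varepsilon)$-injective for all $\varepsilon>0$ and fails to be
$2$-injective. They reported that Pe{\l}czy\'nski had such examples with
any $\lambda>1$ in place of $2$, but his argument appears to be lost.

Kania and Lewicki proved the statement in three stages. For
$1<\lambda<2$ they used hyperplanes of $\ell_\infty$ \cite{KL1}, relying
on the formulae of Blatter--Cheney \cite{BC} and Baronti--Franchetti
\cite{BF} for the projection constants, on a criterion from \cite{BF}
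for the existence of a minimal projection, and on a further argument for
complex scalars. For $\lambda=2$ they used the kernel of a singular
functional that does not attain its norm \cite{KL1}. For $\lambda>2$
they showed, by averaging over permutations, that a zero-sum
construction multiplies the projection constant by $2-2/N$ and preserves
non-attainment, and they applied it repeatedly to the earlier examples
\cite{KL2}. In related work \cite{KL3} they used the Daugavet equation
to realise every $\lambda\ge2$ as a non-attained projection constant of
a finite-codimensional subspace of the real space $C[0,1]$; those
subspaces, however, are not injective.

Here we replace the three stages by one. We fix a suitable quotient map
$Q\colon\ell_\infty\to\ell_\infty^N$ and associate with each
$N\times N$ matrix $A$ the \emph{graph}
\[
G(A):=\{(x,AQx):x\in\ell_\infty\}
\subset\ell_\infty\oplus_\infty\ell_\infty^N .
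\]
The main observation (Lemma~\ref{lem:improve}) is that, for
\emph{every} invertible $A$, no projection onto $G(A)$ of norm greater
than one is minimal. It then suffices to move $A$ along a segment on
which the projection constant passes from $1$ to a large value. Apart
from linear algebra and elementary analysis, the proof uses only the
Hahn--Banach theorem and a free ultrafilter on $\N$. We obtain
\cite[Theorem~A]{KL2}, with some additional information.

\begin{theoremA}
Let $\lambda>1$. Over either scalar field, $\ell_\infty$ has a closed
subspace that is $(\lambda^+)$-injective and is not $\lambda$-injective.
The subspace can be chosen isomorphic to $\ell_\infty$ and of
codimension less than $8\lambda^2$.
\end{theoremA}

There is no such space for $\lambda=1$, by Lindenstrauss \cite{Lin} in
the real case and by Kania and Lewicki \cite{KL4} in the complex case.
The Banach--Mazur estimate also proved in \cite{KL2} is an independent
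result, which we do not consider.

Several ingredients are borrowed. Singular functionals that do not
attain their norm, and the one-coordinate perturbation in
Lemma~\ref{lem:form}, are used for hyperplanes in \cite{KL1}. The
resulting identity is a form of the Daugavet equation, on which
\cite{KL3} is based, and our functional is an ultrafilter version of
\cite[Example~3.4(a)]{KL3}. Both papers apply the intermediate value
theorem, in their case to exact formulae. Hadamard matrices as a source
of large projection constants go back to Sobczyk \cite{Sob}, and lower
bounds by traces are standard. What we add is the family of graphs and
the argument that improves projections onto them.

\subsection*{Organisation}
The scalars may be real or complex throughout.
Section~\ref{sec:prelim} constructs $Q$, Section~\ref{sec:graph} studies
projections onto $G(A)$, and Section~\ref{sec:proof} deduces Theorem~A.

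\section{Preliminaries: injectivity and a singular quotient map}
\label{sec:prelim}

For a closed subspace $Y$ of a Banach space $Z$, let $\lambda(Y,Z)$
denote the infimum of the norms of the projections from $Z$ onto $Y$.

\begin{definition}
A Banach space $Y$ is \emph{$\lambda$-injective} if, whenever
$E\subset F$ are Banach spaces, each bounded operator $T\colon E\to Y$
extends to an operator $F\to Y$ of norm at most $\lambda\|T\|$. It is
\emph{$(\lambda^+)$-injective} if it is $\mu$-injective for each
$\mu>\lambda$.
\end{definition}

We recall the usual reduction to projections.

\begin{lemma}\label{lem:inj}
A closed subspace $Y\subset\ell_\infty$ is $\mu$-injective if and only
if there is a projection from $\ell_\infty$ onto $Y$ of norm at most
$\mu$.
\end{lemma}

\begin{proof}
If $Y$ is $\mu$-injective, extend $\id_Y$ to $\ell_\infty$. Conversely,
the Hahn--Banach theorem, applied in each coordinate, extends
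$T\colon E\to Y$ to an operator $F\to\ell_\infty$ of the same norm;
compose this extension with the projection.
\end{proof}

\begin{lemma}\label{lem:Q}
For each $N\ge1$ there is a linear map
$Q\colon\ell_\infty\to\ell_\infty^N$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Qx=0$ whenever $x$ is finitely supported;
\item $\|Qx\|<\|x\|$ whenever $x\ne0$;
\item for each $\varepsilon>0$ there is a linear map
$L\colon\ell_\infty^N\to\ell_\infty$ with $QL=\id$ and
$\|L\|\le1+\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $N=1$: in general, identify $\ell_\infty$ with the
$\ell_\infty$-sum of $N$ copies of itself by partitioning $\N$, and let
$Q$ and $L$ act on each copy separately.

Index the coordinates of $\ell_\infty$ by $\N\times\N$, fix a free
ultrafilter $\omega$ on $\N$, and put
\[
x_k:=\lim_{n\to\omega}x(k,n),\qquad
Qx:=\frac12\Bigl(\sum_{k=1}^\infty2^{-k}x_k-\lim_{k\to\omega}x_k\Bigr).
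\]
Clearly (i) holds and $\|Q\|\le1$. If (ii) failed, we could find $x$
with $Qx=\|x\|=1$. This forces $x_k=1$ for every $k$ and
$\lim_{k\to\omega}x_k=-1$, which is impossible. For (iii), let
$u_m(k,n)$ equal $1$ for $k\le m$ and $-1$ for $k>m$. Then $\|u_m\|=1$
and $Qu_m=1-2^{-m}$, so we may take $Ls:=s\,u_m/(1-2^{-m})$ with $m$
large.
\end{proof}

\section{The graph construction}\label{sec:graph}

Fix $N$ and $Q$ as in Lemma~\ref{lem:Q}, and let
$Z:=\ell_\infty\oplus_\infty\ell_\infty^N$, which is isometric to
$\ell_\infty$. We regard $N\times N$ matrices as operators on
$\ell_\infty^N$, so that $\|M\|=\max_i\sum_j|M_{ij}|$. Given such a
matrix $A$, the graph $G(A)$ is the kernel of the surjection
\[
D\colon Z\to\ell_\infty^N,\qquad D(x,v):=v-AQx .
\]
For a linear map $U\colon\ell_\infty^N\to\ell_\infty$ and
$z=(x,v)\in Z$, set
\[
S_Uz:=x+UDz,\qquad P_Uz:=(S_Uz,\,AQS_Uz).
\]

\begin{lemma}\label{lem:form}
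The projections from $Z$ onto $G(A)$ are exactly the maps $P_U$, and
\begin{equation}\label{eq:norm}
\|P_U\|=\max\{1+\|UD\|,\ \|AQS_U\|\}.
\end{equation}
\end{lemma}

\begin{proof}
Each $P_U$ maps into $G(A)$ and fixes it pointwise. Conversely, given a
projection $P$ onto $G(A)$, let $Uw$ be the first component of $P(0,w)$.
Since $z=(x,AQx)+(0,Dz)$, we have $P=P_U$.

For \eqref{eq:norm} we need $\|S_U\|=1+\|UD\|$, and the inequality $\le$
is clear. Take $z=(x,v)$ in the unit ball and an index $j$. By
Lemma~\ref{lem:Q}(i), replacing $x(j)$ by a scalar of modulus one gives
a vector $z'$ in the unit ball with $Dz'=Dz$. For a suitable choice of
that scalar, $|(S_Uz')(j)|=1+|(UDz)(j)|$. Now take the supremum over $z$
and $j$.
\end{proof}

The next lemma is the source of non-attainment. We first lower the first
term in \eqref{eq:norm} without changing the second, and then use part
of the gain to lower the second.

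\begin{lemma}\label{lem:improve}
Let $A$ be invertible. If a projection from $Z$ onto $G(A)$ has norm
$a>1$, then there is another of norm less than $a$.
\end{lemma}

\begin{proof}
Write the projection as $P_U$, so that $\|UD\|\le a-1$. The range of $U$
is finite-dimensional, so by Lemma~\ref{lem:Q}(ii) and compactness the
restriction of $Q$ to it has norm less than one. Hence $\|QUD\|<a-1$,
and Lemma~\ref{lem:Q}(iii) gives $L$ with $QL=\id$ and $\|LQUD\|<a-1$.
For $0<\delta<1$ put
\[
W:=(1-\delta)LQU+\delta LA^{-1}.
\]
If $\delta$ is small enough, then $1+\|WD\|<a$. Moreover,
$AQW=(1-\delta)AQU+\delta\,\id$, so for $z=(x,v)$,
\[
AQS_Wz=AQx+(1-\delta)AQUDz+\delta(v-AQx)=(1-\delta)AQS_Uz+\delta v .
\]
Thus $\|AQS_W\|\le(1-\delta)a+\delta<a$, and \eqref{eq:norm} gives
$\|P_W\|<a$.
\end{proof}

\begin{lemma}\label{lem:large}
If $H^2=\id$ and all entries of $H$ have modulus $N^{-1/2}$, then
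$\lambda(G(H),Z)\ge\sqrt N/2$.
\end{lemma}

\begin{proof}
Let $P_U$ be a projection onto $G(H)$, and consider the matrices $B:=QU$
and $C:=H-HBH$. The first component of $P_U(0,v)$ is $Uv$, so
$\|B\|\le\|P_U\|$. If $QL=\id$, the second component of $P_U(Lv,0)$ is
$Cv$, so $\|C\|\le\|P_U\|$ by Lemma~\ref{lem:Q}(iii). Since
$BH+HC=\id$,
\[
N=\tr(BH)+\tr(HC)
\le\frac1{\sqrt N}\sum_{i,j}\bigl(|B_{ij}|+|C_{ij}|\bigr)
\le\sqrt N\,\bigl(\|B\|+\|C\|\bigr)\le2\sqrt N\,\|P_U\|.\qedhere
\]
\end{proof}

\section{Proof of Theorem~A}\label{sec:proof}

\begin{proof}[Proof of Theorem~A]
Choose $N=2^m$ with $4\lambda^2\le N<8\lambda^2$, and let $H$ be the
$m$-th Kronecker power of
\[
\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
Then $H^2=\id$, the entries of $H$ are $\pm N^{-1/2}$, and
$\|H\|=\sqrt N$. For $t>0$ put
\[
\varphi(t):=\lambda(G(tH),Z).
\]
If $0<s\le t$, the automorphism $J(x,v):=(x,(t/s)v)$ of $Z$ carries
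$G(sH)$ onto $G(tH)$, and $\|J\|\,\|J^{-1}\|=t/s$. Conjugating
projections by $J$ gives
$(s/t)\varphi(s)\le\varphi(t)\le(t/s)\varphi(s)$, so $\varphi$ is
continuous.

For $t=N^{-1/2}$ the projection $(x,v)\mapsto(x,tHQx)$ has norm one, so
$\varphi(N^{-1/2})=1$. By Lemma~\ref{lem:large}, $\varphi(1)\ge\lambda$.
Hence $\varphi(t)=\lambda$ for some $t\in(N^{-1/2},1]$. Let $Y:=G(tH)$.
As $tH$ is invertible and $\lambda>1$, Lemma~\ref{lem:improve} shows
that the infimum $\lambda(Y,Z)=\lambda$ is not attained. Since $Z$ is
isometric to $\ell_\infty$, Lemma~\ref{lem:inj} shows that $Y$ is
$\mu$-injective precisely when $\mu>\lambda$. Finally, $Y$ has
codimension $N$ in $Z$, and $x\mapsto(x,tHQx)$ is an isomorphism from
$\ell_\infty$ onto $Y$.
\end{proof}

\begin{remark}
Isometrically, $Y$ is $\ell_\infty$ with the equivalent norm
$\max\{\|x\|_\infty,\,t\|HQx\|_\infty\}$. Every value $\lambda>1$ is
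therefore reached by adjoining finitely many functionals to the
supremum norm.
\end{remark}

\begin{remark}
The zero-sum subspaces used in \cite{KL2} for $\lambda>2$ have infinite
codimension. The codimension in Theorem~A has the smallest possible
order as $\lambda\to\infty$, because a closed subspace of codimension
$N$ in any Banach space has relative projection constant at most
$1+\sqrt N$; see \cite[Chapter~III.B]{Woj}.
\end{remark}

\end{document}
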